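# Minimal mutation-infinite quivers without enumeration

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lawson classified minimal mutation-infinite quivers by listing them on a computer and searching for moves between them. We derive the classification from a descent argument in hyperbolic space and an induction on quivers with a double arrow. The double arrow and exceptional representatives turn out to be one two-parameter family and one further quiver.

## 1. Introduction

Quiver mutation comes from the cluster algebras of Fomin and Zelevinsky [FZ]. Felikson, Shapiro and Tumarkin [FeST] determined the finite mutation classes, and showed by computer that a minimal mutation-infinite quiver has at most 10 vertices. Seven [S1] had earlier listed the minimal quivers of infinite cluster type.

Lawson [L, Theorem 5.2] showed that sink-source mutations and at most 10 moves take any minimal mutation-infinite quiver to one of three kinds of representative. His proof generates all 18,799 such quivers with at least four vertices and tests a table of moves on each. We know of no other proof. The one given here lists no quivers and uses no result of [L] or [FeST].

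**Theorem 6.1.** *Let $Q$ be a minimal mutation-infinite quiver with at least four vertices. Sink-source mutations and at most 10 moves transform $Q$ into an orientation of a hyperbolic Coxeter diagram, one of six double arrow quivers, or one of ten exceptional quivers. Apart from sink-source mutations, each move can be taken to consist of at most five mutations, and every intermediate quiver is minimal mutation-infinite.*

Quivers with three vertices are left out, as they are from Lawson's tables. There are two limits to the comparison with [L].

- A move is understood as in Lawson and Mills [LM, §4]: a sequence of mutations preserving minimal mutation-infiniteness. The constant in [L] counts the particular replacements drawn in its Appendix B. We do not show that our sequences factor into ten of those. Our constant comes from a bound of 50 on single mutations.
- Our representatives are given by a formula (Definition 3.4). Their numbers agree with Tables 2 and 3 of [L], but we have not matched them against the drawings.

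Several ideas are borrowed. The quadratic forms and their change of basis come from Barot, Geiss and Zelevinsky [BGZ] and Seven [S2]. The descent adapts the inflations of unit forms (see [vH]), guided by the link with concealed algebras in [BRS]. Proposition 3.2 resembles a theorem of Seven [S4] on mutation-acyclic quivers, and Proposition 5.1 is close to [S3, Proposition 2.1]. Regular vertices are a version of the annulus property of Felikson and Tumarkin [FT]. Proposition 3.5 uses the root representation of line graphs from [CGSS].

Section 2 explains how to contract a non-oriented cycle to a double arrow. Section 3 treats quivers with no such cycle, and Section 4 treats quivers with a double arrow. The moves are constructed in Section 5, and the theorem is proved in Section 6.

## 2. Mutations

Quivers have no loops or 2-cycles, and subquivers are full. The mutation $\mu_k$ adds an arrow $i\to j$ for each path $i\to k\to j$, reverses the arrows at $k$, and cancels 2-cycles. We shorten mutation-finite, mutation-infinite and minimal mutation-infinite to **finite**, **infinite** and **minimal**.

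Deleting a vertex commutes with mutation at the other vertices, so subquivers of finite quivers are finite. Call a vertex $v$ **essential** if $Q-v$ is finite. It stays essential under mutations at other vertices, and it lies in every infinite subquiver. If $Q$ is minimal, then $\mu_k(Q)$ is minimal exactly when $\mu_k(Q)-k$ is finite. This always holds for a sink-source mutation.

**Definition 2.1.** A **double** is a connected quiver with a double arrow $a\Rightarrow b$ in which every other neighbour $w$ of $a$ or $b$ is joined to them by single arrows $b\to w\to a$. These vertices $w$ are the **roots**. The components of $Q-a-b$ are the **arms**. A double is **thin** if it has at most two roots and no two lie in the same arm.

A quiver is **cyclically oriented** if it has no multiple arrows and all its chordless cycles are oriented.

### 2.1. Results used

**(F1)** [DO, §3] A connected finite quiver with three vertices and a multiple arrow is an oriented triangle with multiplicities $(2,1,1)$ or $(2,2,2)$. A fourth vertex cannot be joined to the second triangle without creating an infinite triple. So a connected quiver with at least four vertices, in which all triples are finite, is a double with respect to each of its multiple arrows.

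**(F2)** [BR] A connected acyclic quiver with at least three vertices is finite exactly when it is Dynkin or affine.

**(F3)** [CK, Corollary 4] Mutation-equivalent acyclic quivers have the same underlying graph.

**(F4)** [FoST, §§12–13] Block-decomposable quivers are finite, and this class is closed under mutation and under taking subquivers. Such a quiver is made by identifying disjoint pairs of outlets from different blocks and cancelling 2-cycles. The blocks are as follows, and vertices other than outlets are called dead ends.

- I: an arrow between two outlets.
- II: an oriented triangle of outlets.
- III: an outlet with two leaves, both sources or both sinks.
- IV: an arrow $x\to y$ between outlets, with two paths $y\to d\to x$.
- V: an outlet joined to a 4-cycle so as to form four oriented triangles.

**(F5)** [DO, §§1–2] The quivers $E_6^{(1,1)},E_7^{(1,1)},E_8^{(1,1)}$ are finite. They are the doubles with three arms, each a path rooted at one end, of sizes $(2,2,2)$, $(1,3,3)$ and $(1,2,5)$.

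The quiver $X_7$ consists of three oriented $(2,1,1)$ triangles sharing the vertex opposite their double arrows. Deleting one end of a double arrow gives $X_6$. Their mutation classes contain two and five quivers. The only one of these seven with a source is $X_6$, with its leaf as the source.

**(F6)** [BGZ, Proposition 1.5 and Theorem 5.1] In a cyclically oriented quiver the chordless cycles form a basis of the cycle space modulo 2. The arrows can be given signs so that each chordless cycle has an odd number of positive arrows. The signs are unique up to repeatedly changing all signs at a vertex.

### 2.2. Non-oriented cycles

An **$\tilde A$-cycle** is a non-oriented chordless cycle of single arrows, or a double arrow regarded as a cycle of length two. Fix a direction of travel around such a cycle $C$. It then has $p\ge1$ **forward** and $q\ge1$ **backward** arrows.

**Definition 2.2.** A vertex $v\notin C$ is **regular** if there are **multiplicities** $m_e\ge0$ such that its arrows to and from $C$ arise by adding $m_e$ paths $t\to v\to s$ for each arrow $e\colon s\to t$ of $C$, and cancelling 2-cycles. If $m$ can be taken to be $1$ on $e$ and $0$ elsewhere, then $v$ is an **apex** on $e$. The cycle is regular if every vertex outside it is regular.

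The multiplicities are determined up to adding an integer on all forward arrows and subtracting it on all backward ones. So
$$c(v)=\min_{e\text{ forward}}m_e+\min_{e\text{ backward}}m_e$$
is well defined. A regular vertex has equally many arrows to and from $C$. If it is joined only to the two ends of one arrow, by single arrows, then it is an apex, since the opposite orientation would give $c(v)=-1$.

When $|C|\ge3$, the mutation rule gives two operations.

**Swap.** Mutation at a source or sink $k$ of $C$ exchanges the forward and backward arrows at $k$, together with their multiplicities. Arrows between regular vertices do not change.

**Merge.** Let $s\to k\to t$ be arrows of $C$ on which $v$ has multiplicities $m$ and $m'$. Mutation at $k$ replaces them by an arrow $s\to t$ with apex $k$, on which $v$ has multiplicity $\min(m,m')$. There are then $m-m'$ arrows $v\to k$, a negative number meaning arrows $k\to v$. Among regular vertices, arrows $v'\to v$ are added exactly when $m>m'$ for $v$ and $m<m'$ for $v'$.

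Fix $u\in C$. Swaps and merges at vertices other than $u$ reduce $C$ to a double arrow $a\Rightarrow b$ containing $u$. We call any resulting quiver $Q^*$ a **contraction** of $Q$. Let $Y_+$ and $Y_-$ be the sets of $p-1$ and $q-1$ vertices at which forward and backward arrows were merged.

**Proposition 2.3.**

1. *If $C+v$ is finite, then $v$ is regular.*
2. *Suppose $C$ is regular. In $Q^*$, each non-empty $Y_\pm$ is connected and has exactly one vertex adjacent to the double arrow, which is an apex. A vertex $v\notin C$ lies on $c(v)$ paths $b\to v\to a$. It has a neighbour in $Y_+$ exactly when its multiplicities are not constant on the forward arrows, and likewise for $Y_-$.*
3. *Suppose also that $u$ is essential and that $Q$ is connected with at least four vertices. Then $Q^*$ is a double in which $a$ and $b$ are essential.*

*Proof.* (1) After contraction, $v$ is regular for $a\Rightarrow b$ by (F1). Undoing a swap or a merge preserves regularity, because a pair $m,m'\ge0$ can have any prescribed minimum $\geq 0$ and any prescribed difference.

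(2) Each vertex of $Y_+$ remains an apex until its arrow is merged again. It then becomes adjacent to the new vertex of $Y_+$ and detaches from the cycle. The value $c(v)$ is preserved throughout. If the forward multiplicities of $v$ are not constant, some merge joins $v$ to $Y_+$. Arrows between $v$ and $Y_+$ change only at a forward merge at a neighbour of $v$, and that neighbour itself enters $Y_+$. If the forward multiplicities are constant, there is no such merge.

(3) The quivers $Q^*-a$ and $Q^*-b$ differ by a sink-source mutation and a relabelling, so both are finite. As $b$ is a source of the connected quiver $Q^*-a$, it lies on no multiple arrow there, by (F1). ∎

## 3. Coxeter simplices

A **hyperbolic Coxeter diagram** is here a simple graph whose Cartan form is not positive semidefinite, but is so on every proper induced subgraph. These are the simply-laced diagrams of hyperbolic Coxeter simplices of finite volume, and they have at most 10 vertices [H, §§6.8–6.9].

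### 3.1. The form of a cyclically oriented quiver

Signs on the arrows of a quiver define a symmetric form on a basis $(\alpha_i)$. We set $(\alpha_i,\alpha_i)=2$, and let $(\alpha_i,\alpha_j)$ be the sign of the arrow between $i$ and $j$, or $0$ if there is none. A path or cycle is **odd** or **even** according to its number of positive arrows. An even chordless cycle supports an isotropic vector $\sum\pm\alpha_i$.

A cyclically oriented quiver always carries the form given by (F6). It is **semidefinite** if this form is positive semidefinite. It is **hyperbolic** if it is not semidefinite but all its proper subquivers are.

**Proposition 3.1.** *Let $Q$ be cyclically oriented, and let $I$ and $J$ be the in- and out-neighbours of $k$. Choose signs so that the arrows into $k$ are positive and the arrows out of $k$ are negative. Then $Q'=\mu_k(Q)$ has no multiple arrows, and replacing $\alpha_i$ by $\alpha_i-\alpha_k$ for $i\in I$ gives signs on $Q'$. Each chordless cycle $Z$ of $Q'$ is of one of two kinds:*

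1. *$Z$ is oriented and odd;*
2. *$Z$ is non-oriented and even, avoids $k$, and has $p,q\ge2$; moreover $k$ is regular for $Z$ with $c(k)=1$.*

*Proof.* Triangles in $Q$ are oriented and odd. So there are no arrows within $I$ or within $J$, and any arrow between them is a negative arrow $j\to i$. Mutation deletes these arrows and adds $i\to j$ for every other pair. The new basis makes the added arrows positive and the arrows at $k$ negative. It leaves the other signs unchanged.

Suppose $k\in Z$. Its two neighbours on $Z$ are not both in $I$ or both in $J$, since $Z$ would then be a non-oriented chordless cycle of $Q$. So $Z$ contains $j\to k\to i$. Either $Z$ is the triangle closed by the positive arrow $i\to j$, or $Z-k$ is a chordless cycle of $Q$ closed by the negative arrow $j\to i$. Both cases give (1).

Suppose $k\notin Z$. If $Z$ misses $I$ or $J$, it is unchanged. Otherwise cut $Z$ into segments at its vertices in $I\cup J$. A segment with both ends in $I$, or both in $J$, would form a non-oriented chordless cycle of $Q$ with $k$. So each segment joins some $i\in I$ to some $j\in J$, and there are three possibilities.

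- It is a positive arrow $i\to j$.
- It is longer, and $i,j$ are not adjacent in $Q'$. It then forms a chordless cycle of $Q$ with $j\to i$, so it is odd and directed from $i$ to $j$.
- It is longer, and the rest of $Z$ is the arrow $i\to j$. It then forms a chordless cycle of $Q$ with $k$, so it is even and directed from $j$ to $i$. This gives (1).

If the last possibility does not occur, then $Z$ consists of an even number of odd paths directed from $I$ to $J$. If there are only two, both have length at least 2. The vertex $k$ has multiplicity $1$ on the forward arrows and $0$ on the backward ones. This gives (2). ∎

### 3.2. Hyperbolic quivers

Let $Q$ be hyperbolic with $n$ vertices. No vector of negative norm has a zero coordinate. The form is therefore non-degenerate, since adding a radical vector could make a coordinate vanish, and its signature is $(n-1,1)$.

The vectors of negative norm form two opposite convex cones. Choose the signs of the $\alpha_i$ so that all coordinates are positive on one of them, $\mathcal C$. The dual basis vectors $\omega_i$ then lie in $-\overline{\mathcal C}$.

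Non-proportional vectors of $\overline{\mathcal C}$ have negative product, so no non-zero isotropic vector is orthogonal to two of the $\omega_i$. Hence every subquiver omitting two vertices is positive definite.

**Proposition 3.2.** *With these signs, each chordless cycle $Z$ has exactly one positive arrow.*

*Proof.* First, the neighbours on $Z$ of a component $K$ of $Q-Z$ lie within a single arrow. Otherwise, join them to a fixed vertex of $K$ by paths through $K$. This writes $Z$ as a sum of closed walks, each lying in $K$ together with an arc of $Z$ between consecutive neighbours. Each such subgraph misses a vertex of $Z$. So $Z$ is a sum of other chordless cycles, contrary to (F6).

The span $U$ of $Q-Z$ is positive definite. For $i\in Z$ write $\alpha_i=\beta_i+\gamma_i$ with $\gamma_i\in U$ and $\beta_i\perp U$. By the first paragraph, $(\beta_i,\beta_j)=0$ when $i,j$ are not adjacent. If $x\in\mathcal C$, then $\sum_{i\in Z}x_i\beta_i$ has negative norm.

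Suppose $Z$ has two positive arrows, and cut it at both. This splits the last vector into two summands. Each has a zero coordinate, hence non-negative norm, so their product is negative. Therefore one of the two arrows, with ends $i$ and $j$, has $(\beta_i,\beta_j)<0$. That is, $(\gamma_i,\gamma_j)>1$.

Let $f$ and $g$ be the projections of $\alpha_i$ and $\alpha_j$ to the span of those components of $Q-Z$ adjacent to both. Then $(f,g)=(\gamma_i,\gamma_j)>1$, so $\|f+g\|^2>4$.

Since $Z$ is odd, there is a vector $y=\sum_{l\in Z}\pm\alpha_l$ with $y_i=y_j=1$ whose coefficients change sign exactly across the other positive arrows. It has norm $4$, and its projection to the same span is $f+g$. So $y-f-g$ has negative norm and coordinates of both signs, a contradiction. ∎

An **inflation** is a mutation at a vertex whose incoming arrows are all positive, with at least one present, and whose outgoing arrows are all negative. We also allow the same with all arrows reversed.

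**Proposition 3.3.** *Let $Q$ be hyperbolic and let $u$ be any vertex. Sink-source mutations and at most 45 inflations, none at $u$, take $Q$ through hyperbolic quivers to a tree. This tree is a hyperbolic Coxeter diagram. In particular, every finite cyclically oriented quiver is semidefinite.*

*Proof.* Reverse the positive arrows. By Proposition 3.2 the result has no oriented chordless cycle, hence no oriented cycle. Its paths therefore define a partial order on the vertices. In this order the head of each positive arrow of $Q$ lies below its tail.

If there is a positive arrow, choose a minimal head $k$ and a maximal tail $l>k$. We cannot have both $u\le k$ and $u\ge l$. By symmetry assume $u\not\le k$. No vertex below $k$ meets a positive arrow. Mutate at these vertices in increasing order; each is a source when its turn comes. Mutation at $k$ is now an inflation.

In the basis of Proposition 3.1, only one dual vector changes:
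$$\omega_k'=\omega_k+\sum_{i\in I}\omega_i .$$
All coordinates remain positive on $\mathcal C$, so all proper subquivers remain semidefinite. Also $(\omega_k',\omega_k')<(\omega_k,\omega_k)\le0$, so $\mu_k(Q)-k$ is positive definite. This excludes case (2) of Proposition 3.1, so $\mu_k(Q)$ is again hyperbolic.

Let $d_i$ be the Gram determinant of $Q-i$. It equals $(\omega_i,\omega_i)$ times the negative determinant of the whole form. The inflation increases $d_k$ and fixes the other $d_i$. These are integers at most $2^{n-1}$, so the process stops. At that point there is no positive arrow, hence no cycle, and we have reached a hyperbolic Coxeter tree $\Gamma$. It is infinite by (F2). The last assertion follows, because a cyclically oriented quiver which is not semidefinite has a hyperbolic subquiver.

To count the steps, restart the process at any stage with any vertex $i$ in the role of $u$. It ends at the same graph $\Gamma$ by (F3), and it does not change $d_i$. So each $d_i$ is always one of the numbers $d_1(\Gamma),\dots,d_n(\Gamma)$. The vertex with the $r$-th smallest final value is therefore inflated at most $r-1$ times. The total is at most $\binom n2\le45$. ∎

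### 3.3. Branches and the representatives

For a quiver $R$ with a root $w$, let $R'$ and $R''$ be the quivers obtained by attaching one leaf $x$, or two leaves $x,y$, to $w$. Call $R$ a **branch** if it is connected and cyclically oriented and $R'$ is semidefinite.

The **weight** $t(R)$ is the squared length of the projection of $\alpha_x$ to the span of $R$, computed modulo the radical. The components of $\alpha_x,\alpha_y$ orthogonal to $R$ have norm $2-t$ and product $\pm t$. So $R''$ is semidefinite exactly when $t(R)\le1$.

A branch is **critical** if $R''$ is hyperbolic. Every branch of weight greater than $1$ contains a critical branch with the same root, because a hyperbolic subquiver of $R''$ must contain both leaves.

**Definition 3.4.** Let $T_*$ be a root with three leaves. Let $T_d$ be a path of $d\ge0$ edges from the root to a vertex which carries two further legs, of one and two vertices. Orient these trees arbitrarily.

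Form $Q(T,q)$ from an arrow $s\to t$ and a parallel directed path of $q$ arrows from $s$ to $t$, by making the root of $T$ an apex on the first arrow.

- The six **double arrow quivers** are $Q(T_*,1)$ and $Q(T_d,1)$ with $0\le d\le4$.
- The ten **exceptional quivers** are $Q(T_d,q)$ with $q\ge2$ and $d+q\le5$.

**Proposition 3.5.** *A branch $R$ with $t(R)\le1$ is a single vertex or is block-decomposable with its root an unmatched outlet. If $t(R)<1$ and $R$ has $k$ vertices, then $t(R)=k/(k+1)$ and $R$ is a tree of blocks I and II.*

*Proof.* Work in $R''$ modulo the radical, with $(\alpha_x,\alpha_w)=(\alpha_y,\alpha_w)$. The unit vectors $e_1=(\alpha_x-\alpha_y)/2$ and $e_2=(\alpha_x+\alpha_y)/2$ generate an integral lattice together with the $\alpha_i$. A vector of norm 2 in this lattice which is not orthogonal to a unit vector is a sum of two unit vectors. By connectedness, every $\alpha_i$ has the form $\pm e_u\pm e_v$ for an orthonormal family $(e_u)$.

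Let $S_u$ be the set of vertices whose vector involves $e_u$. Two vertices of $S_u$ are adjacent unless they share both indices. In that case they are orthogonal, and we call them twins.

Let $z,z'$ be twins with indices $u,v$, and suppose there are further vertices $f\in S_u$ and $g\in S_v$. These are not adjacent, since the triangles $fgz$ and $fgz'$ would have opposite parity. So $fzgz'$ is an oriented square.

There is then no fourth vertex $f'\in S_u$. If $f'$ were adjacent to $f$, the triangles $ff'z$ and $ff'z'$ could not both be oriented. If it were a twin of $f$, we would have a $K_{2,3}$, whose three squares cannot all be oriented. The same holds for $S_v$. Hence $S_u$ and $S_v$ are two blocks II, whose arrows between $z$ and $z'$ cancel.

For every other pair of twins, one of the two sets contains just the twins, and we discard that set. Each set still to be considered is complete multipartite, with parts of size at most 2. Neither $K_4$ nor the wheel on a square can be cyclically oriented, and parts $(2,2)$ would make $R''$ a square. This leaves the following cases.

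- A single vertex needs no block.
- Parts $(1,1)$, $(1,1,1)$ and $(2,1,1)$ give blocks I, II and IV.
- Parts $(2,1)$ give a block III, or blocks II and I with a cancelled arrow.

Removing the block on $S_2=\{x,y,w\}$ leaves $w$ unmatched.

Finally, regard the vertices of $R$ as the edges of a connected graph on the indices. A cycle in this graph is a pair of twins or an odd chordless cycle of $R$. In either case its vectors span all the $e_u$ that they involve. By connectedness $e_2$ then lies in the span of $R$, so $t(R)=1$. If there is no cycle, then only blocks I and II occur, and $R$ spans the hyperplane orthogonal to a vector $(\pm1,\dots,\pm1)$ in $\mathbb R^{k+1}$. Then $t(R)=k/(k+1)$. ∎

**Proposition 3.6.** *Let $R$ be a critical branch. Sink-source mutations and at most 45 inflations, none at the root, take $R$ through critical branches to $T_*$ or some $T_d$. Making the root of $R$ an apex on any $\tilde A$-cycle gives an infinite quiver.*

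*Proof.* Apply Proposition 3.3 to $R''$ with $u=w$. Mutations at $x$ and $y$ do not affect $R$. In the resulting tree let $z$ be the vertex of $R$ nearest to $w$ with at least two neighbours further from $w$. It exists because $R''$ is not of type $D$.

Two such neighbours, the path from $z$ to $w$, and $x,y$ form a diagram $\tilde D$. This is not positive definite, so $R''$ has exactly one more vertex. If that vertex is attached to one of the two neighbours, then $R=T_d$. Otherwise it is attached to $z$. Then $z$ is the centre of a $\tilde D_4$, so $R''$ has six vertices and $R=T_*$.

Now let $w$ be an apex on $s\to t$. If $w$ has just one neighbour in $R$, then mutation at $w$ makes that neighbour an apex on a longer $\tilde A$-cycle. So we may assume that $R$ is $T_0$ or $T_*$. Use sink-source mutations to orient it so that $l\to w\to m$, where $l$ is a leaf, and the fourth vertex $m'$ has $m\to m'$ or $w\to m'$.

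Mutation at $w$ removes the arrow $s\to t$ and creates the path $s\leftarrow l\to m\leftarrow t$. This path forms an $\tilde A$-cycle with the rest of the old cycle. The vertex $m'$ receives arrows from the new cycle and sends none to it. So $m'$ is not regular, and Proposition 2.3(1) applies. ∎

## 4. Quivers with a double arrow

A **star** is a double with three roots and three arms, subject to two conditions. Each arm is a single vertex or a tree of blocks I and II with its root unmatched, and the sizes of the arms satisfy $\sum 1/(k_i+1)\ge1$.

Such an arm comes from a triangulated polygon in which the root cuts off an ear. Flips at the other vertices turn it into a path. A star thus becomes a subquiver of some $E_r^{(1,1)}$, unless two arms are single vertices, in which case it is block-decomposable. So stars are finite.

**Theorem 4.1.** *Let $Q$ be a double for which $P=Q-a$ is finite. Then one of the following holds.*

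- *(a) $Q$ is block-decomposable.*
- *(b) $Q$ is a star.*
- *(c) $Q$ is $X_6$ or $X_7$.*
- *(d) $Q$ is thin and infinite. If it is minimal, then it has a single arm, which is a critical branch.*

*In particular, if $Q$ is not thin, then it satisfies (a) or (b) and is finite.*

*Proof.* We use induction on the number of vertices, the case of at most three being clear. The vertex $b$ is a source of $P$, and its arrows in $P$ are single.

**Case 1: $P$ is block-decomposable.** Suppose first that $b$ is an outlet, and is a source in each of its blocks. These blocks have type I or III. Adding $a$ turns them into blocks II or IV containing $a\to b$. If there is only one, add a block I from $a$ to $b$. This gives (a).

Next suppose that some block $B$ contains an arrow $y\to b$. It must cancel against an arrow $b\to y$ in a second block $B'$. The block $B'$ is not of type IV, which would give $b$ incoming arrows that cannot cancel. It is not of type II either, since cancelling its incoming arrow as well would isolate $b$. So $B'$ has type I, and $B$ has type II or IV.

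If $B$ has type IV, then $P$ is a square. This is made of four blocks I, so the first paragraph applies. If $B$ has type II, then $b$ and $y$ are leaves at the same vertex. The only remaining possibility is that $b$ is a dead end, necessarily of a block III.

We may therefore assume that $b$ and another vertex $b'$ are leaves of $P$ at a vertex $w$. If $R_0=P-b-b'$ has at most two vertices, then (a) holds. Otherwise consider the connected triples in $R_0$ which contain $w$. No $\tilde A$-cycle passes through $w$, because $b$ would not be regular for it. So each triple is cyclically oriented, or is a double arrow with apex $w$.

If some triple $T$ is cyclically oriented, then $T+b'$ is a branch with root $w$. Its weight exceeds $1$. Indeed, in $(T+b')''$ the projection of $\alpha_w$ to the span of the other vertices has squared length at least $\frac32+\frac23>2$. Proposition 3.6 now gives (d).

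Otherwise take a triple $w,r_1,r_2$ with $r_1\Rightarrow r_2$. By (F1), a further neighbour of this triple in $R_0$ would form a connected triple with $w$ and $r_1$ containing no double arrow. So there is none, and $Q=X_6$.

**Case 2: $P$ is cyclically oriented.** Then $P$ is semidefinite by Proposition 3.3. No chordless cycle passes through the source $b$, so each arm has one root and is a branch. Projecting $\alpha_b$ to the span of the arms shows that their weights $t_i$ satisfy $\sum t_i\le2$. Each weight is at least $\frac12$, with equality only for a single vertex.

If some $t_i>1$, then there are at most two arms, and Proposition 3.6 gives (d). Otherwise Proposition 3.5 applies to every arm.

- With at most two arms, attach each by a block II, adding a block I if there is only one. This gives (a).
- With weights $(1,\frac12,\frac12)$ or $(\frac12,\frac12,\frac12,\frac12)$, attach pairs of single vertices by blocks IV. Again (a) holds.
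- Otherwise there are three arms, all of weight less than $1$, and (b) holds.

**Case 3: $P$ is neither.** Then $P$ has at least four vertices and contains an $\tilde A$-cycle. Every such cycle $C$ is regular, and contracting it gives a finite double $P^*$. By induction $P^*$ is a star, $X_6$ or $X_7$. In the last two cases (F5) shows that $P=X_6$ with $b$ its leaf, so $Q=X_7$. We may thus assume that every contraction $P^*$ is a star.

If $b$ lay on $C$, then every vertex outside $C$ would have multiplicity zero on both arrows at the source $b$. We would have $c(v)=0$ for all $v$, and $P^*$ would have at most two roots. So $b$ lies on no $\tilde A$-cycle of $P$, and it follows that each arm of $Q$ has one root.

Now $C$ lies in an arm of $Q$, so $b$ has at most one neighbour on $C$. By regularity it has none. Contracting $C$ therefore leaves the arrows at $a$ and $b$ unchanged, and $b$ becomes a source inside an arm of the star $P^*$. A source in a tree of blocks I and II has at most two neighbours. Hence $Q$ is thin.

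This completes the proof of the theorem's last sentence for quivers of the present size. Contract $C$ in $Q$, keeping $u\in C$ fixed. The result is a double with three roots with respect to the new double arrow. It is not block-decomposable, because it contains $P^*$. It is not a star, because one arm contains $a\Rightarrow b$. So $u$ cannot be essential. Thus $Q$ is infinite but not minimal, and (d) holds. ∎

## 5. Minimal mutation-infinite quiver moves

The moves are inflations, merges and one kind of swap. Which is used depends on whether the quiver has a non-regular $\tilde A$-cycle, no $\tilde A$-cycle, or a regular one.

### 5.1. A non-regular cycle

**Proposition 5.1.** *Let $Q$ be minimal, with $n\ge5$ vertices and no multiple arrows. Suppose $v$ is not regular for an $\tilde A$-cycle $C$. Then $Q=C+v$, and one of the following holds.*

1. *$v$ has one neighbour.*
2. *$v$ has three neighbours, and one swap gives a minimal quiver as in (1).*
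3. *$Q$ is an orientation of $K_{2,3}$ with no oriented square.*

*Proof.* By Proposition 2.3(1), $Q=C+v$, and every $\tilde A$-cycle with at most $n-2$ vertices is regular. Suppose $v$ has at least two neighbours. Call a chordless cycle through $v$ a sector. It consists of $v$ and an arc of $C$ between consecutive neighbours of $v$.

Suppose a non-oriented sector, with arc from $i$ to $j$, has at most $n-2$ vertices. The vertices $i'$ and $j'$ just beyond the arc are distinct and regular for the sector. So $vii'$ and $vjj'$ are oriented triangles. No other vertex outside the sector is adjacent to $v$, since it would have exactly one neighbour on the sector. Thus $v$ is regular for $C$, with multiplicity $1$ on two arrows, a contradiction.

If every sector is oriented, then $v$ is again regular, with multiplicity $1$ along alternate arcs. So some non-oriented sector misses exactly one vertex $k$ of $C$. Let $i$ and $j$ be the neighbours of $k$ on $C$.

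If $v$ is not adjacent to $k$, then the square $vikj$ is non-oriented, since otherwise $v$ is regular. Hence $4=n-1$, and (3) holds.

If $v$ is adjacent to $k$, then the triangles $vik$ and $vkj$ are oriented, because $3\le n-2$. Mutation at $k$ cancels the arrows joining $v$ to $i$ and $j$. Deleting $k$ then leaves a path and a point, so the new quiver is minimal. ∎

### 5.2. No non-oriented cycle

**Proposition 5.2.** *A semidefinite cyclically oriented quiver is finite. Consequently, a cyclically oriented quiver is minimal exactly when it is hyperbolic.*

*Proof.* Take a counterexample $Q$ with as few vertices as possible. It is connected. Only finitely many quivers of its size are cyclically oriented. So by Proposition 3.1 we may assume that some $Q'=\mu_k(Q)$ contains a non-oriented chordless cycle $Z$. The form on $Q'$ is semidefinite, and every vertex other than $k$ is essential.

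We claim that $Z$ is regular. The vertex $k$ is regular by Proposition 3.1. If some $x\ne k$ is not, then $Z+x$ is minimal and Proposition 5.1 applies to it. In cases (1) and (2), the isotropic vector of the even cycle $Z$ has odd product with $\alpha_x$. In case (3) all three squares are even, so after sign changes the form on $Z+x$ is the indefinite Cartan form of $K_{2,3}$. Both contradict semidefiniteness.

Now contract $Z$. Since $p,q\ge2$ and $c(k)=1$, the resulting double has at least three roots. It is finite by Theorem 4.1, a contradiction. The second assertion follows from the first and Proposition 3.3. ∎

### 5.3. A regular cycle

**Proposition 5.3.** *Let $Q$ be minimal, with at least four vertices and a regular $\tilde A$-cycle $C$. Sink-source mutations, at most 5 merges and at most 45 inflations take $Q$ through minimal quivers to a double arrow quiver or an exceptional quiver.*

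*Proof.* Put $O=Q-C$, which is non-empty.

**Step 1: only forward arrows are used.** In any contraction $Q^*$, the vertices $a$, $b$ and those of $O$ are essential. By Theorem 4.1, $Q^*$ is thin. A minimal subquiver of $Q^*$ contains all the essential vertices and has a single arm, which is critical. Hence $O$ lies in one arm $R$ of $Q^*$.

By thinness we can choose the direction of travel so that $R=O\cup Y_+$, with $Y_-$ the other arm or empty. By Proposition 2.3(2) we may take all backward multiplicities to be zero.

If $p=1$, then only the root of $R=O$ is adjacent to $C$, and it is an apex on the forward arrow. Contraction does not change $O$, so $O$ is a critical branch, and we go to Step 5.

Assume from now on that $p\ge2$. The root of $R$ then lies in $Y_+$, so each $v\in O$ has multiplicity zero on some forward arrow. Some forward multiplicity is positive, so $R=O\cup Y_+$ for every contraction.

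**Step 2: in no contraction does an $\tilde A$-cycle of $R$ meet $O$.** Suppose $D$ is such a cycle, containing $x\in O$. It is regular, since $Q^*-a$ and $Q^*-b$ are finite. Each of $a,b$ has at most one neighbour on $D$, and hence none.

Contract $D$, keeping $x$ fixed. The result has two disjoint double arrows, and all four of their ends are essential. A minimal subquiver therefore contains both. This contradicts Theorem 4.1(d), since a branch has no double arrow.

**Step 3: the multiplicities of the vertices in each component of $O$ add up to 1.** The sum is positive because $Q$ is connected. If it is larger than 1, take a shortest path in the component, from $v$ to $v'$, whose multiplicities add up to at least 2. Either $v=v'$, or both ends are apexes and the interior vertices are not adjacent to $C$.

Call a forward arrow used if $v$ or $v'$ has positive multiplicity on it. In each case below, keep the initial vertex of $e$ fixed and swap backward arrows out of the way.

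- Only one arrow $e$ is used. Merge it with the next forward arrow, at a vertex $k$. Then $k$ receives arrows from both ends of the path, or a multiple arrow if $v=v'$.
- At least two arrows are used, and some forward arrow is not. Take a maximal run of unused arrows, preceded by a used arrow $e$ and followed by a used arrow $e'$. Merge the run into one arrow, merge this with $e$ at a vertex $y$, and merge the result with $e'$. The last two merges give $y$ arrows from both ends of the path, or a multiple arrow if $v=v'$.
- Every forward arrow is used. Then $v\ne v'$ by Step 1, so $p=2$. Name the ends so that the path is not directed from $v$ to $v'$, and let $v$ use $e$. Merging $e$ with the following forward arrow adds an arrow $v'\to v$.

Each case produces an $\tilde A$-cycle meeting $O$. At most one of its vertices is still adjacent to the cycle being contracted, so it survives to $Q^*$. This contradicts Step 2.

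**Step 4: all components are attached to the same arrow.** By Step 3, each component of $O$ meets $C$ through a single apex and is unchanged by contraction. By Step 2 it is cyclically oriented, and so it is a branch rooted at that apex. Let $O_e$ be the union of the components attached to $e$, and let $t_e$ be the sum of their weights.

If every $t_e\le1$, then each $O_e$ is empty, one branch of weight at most 1, or two single vertices. Using a block I, II or IV for $e$ respectively, Proposition 3.5 makes $Q$ block-decomposable. This is impossible, so $t_e>1$ for some $e$.

In $C+O_e$, bring another forward arrow next to $e$ by sink-source mutations, and merge the two at a vertex $k$. Then $O_e+k$ is a branch whose root $k$ is an apex. Its weight exceeds 1, because $t_e+\frac12+\frac12>2$. By Proposition 3.6, $C+O_e$ is infinite. Hence $O=O_e$. Since $t_e>1$, we also have $|O|\ge3$.

This merge preserves minimality, because deleting $k$ leaves the disjoint union of an $\tilde A$-cycle and $O$. After $p-1$ such merges there is only one forward arrow. By Step 1, the vertices off the cycle then form a critical branch $R$. As $R''$ has at most 10 vertices, $p-1=|R|-|O|\le5$.

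**Step 5: straightening the branch.** The quiver now consists of an $\tilde A$-cycle with one forward arrow, whose apex is the root of a critical branch. Apply Proposition 3.6 to this branch.

Each inflation, at a vertex $k$ say, preserves minimality. After deleting $k$, the component containing the cycle carries a branch of weight at most 1, so it is block-decomposable. The other components avoid the vertices of the cycle, which are essential, so they are finite.

We arrive at $Q(T_d,q)$ or $Q(T_*,q)$, and we delete the vertex $t$. In the first case this leaves a tree with legs of $1$, $2$ and $d+q$ vertices, so $d+q\le5$ by (F2). In the second case it leaves a tree which properly contains $\tilde D_4$ unless $q=1$. ∎

## 6. Classifying minimal mutation-infinite quivers

**Theorem 6.1.** *Let $Q$ be a minimal mutation-infinite quiver with at least four vertices. Sink-source mutations and at most 10 moves transform $Q$ into an orientation of a hyperbolic Coxeter diagram, one of six double arrow quivers, or one of ten exceptional quivers. Apart from sink-source mutations, each move can be taken to consist of at most five mutations, and every intermediate quiver is minimal mutation-infinite.*

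*Proof.* If $Q$ is cyclically oriented, then it is hyperbolic by Proposition 5.2. Proposition 3.3 takes it to a hyperbolic Coxeter tree with at most 45 inflations. Every intermediate quiver is hyperbolic, and hence minimal.

If $Q$ has a regular $\tilde A$-cycle, then Proposition 5.3 applies. By (F1) this includes every $Q$ with a multiple arrow.

Otherwise $Q=C+v$ for an $\tilde A$-cycle $C$, and there are no multiple arrows. With four vertices, the graph of $Q$ is a triangle with a leaf, $K_4$ less an edge, or $K_4$. All three are hyperbolic Coxeter diagrams. With more vertices, Proposition 5.1 gives, after at most one mutation, either $K_{2,3}$ or a non-oriented cycle with a leaf. The first is a hyperbolic Coxeter diagram. The second is acyclic and minimal, so its graph is one too, by (F2).

In every case we have used at most 50 mutations other than sink-source mutations, and each preserves minimality. Taking them five at a time gives at most 10 moves. ∎

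## References

[BGZ] M. Barot, C. Geiss, A. Zelevinsky, Cluster algebras of finite type and positive symmetrizable matrices, *J. London Math. Soc.* 73 (2006).

[BR] A. B. Buan, I. Reiten, Acyclic quivers of finite mutation type, *Int. Math. Res. Not.* (2006), Art. ID 12804.

[BRS] A. B. Buan, I. Reiten, A. I. Seven, Tame concealed algebras and cluster quivers of minimal infinite type, arXiv:math/0512137.

[CGSS] P. J. Cameron, J. M. Goethals, J. J. Seidel, E. E. Shult, Line graphs, root systems, and elliptic geometry, *J. Algebra* 43 (1976).

[CK] P. Caldero, B. Keller, From triangulated categories to cluster algebras II, *Ann. Sci. École Norm. Sup.* 39 (2006).

[DO] H. Derksen, T. Owen, New graphs of finite mutation type, *Electron. J. Combin.* 15 (2008), R139.

[FeST] A. Felikson, M. Shapiro, P. Tumarkin, Skew-symmetric cluster algebras of finite mutation type, *J. Eur. Math. Soc.* 14 (2012).

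[FoST] S. Fomin, M. Shapiro, D. Thurston, Cluster algebras and triangulated surfaces, Part I, *Acta Math.* 201 (2008).

[FT] A. Felikson, P. Tumarkin, Cluster algebras of finite mutation type with coefficients, *J. Comb. Algebra* 8 (2024).

[FZ] S. Fomin, A. Zelevinsky, Cluster algebras I: Foundations, *J. Amer. Math. Soc.* 15 (2002).

[H] J. E. Humphreys, *Reflection Groups and Coxeter Groups*, Cambridge University Press, 1990.

[vH] H.-J. von Höhne, On weakly non-negative unit forms and tame algebras, *Proc. London Math. Soc.* 73 (1996).

[L] J. W. Lawson, Minimal mutation-infinite quivers, arXiv:1505.01735.

[LM] J. W. Lawson, M. R. Mills, Properties of minimal mutation-infinite quivers, arXiv:1610.08333.

[S1] A. I. Seven, Recognizing cluster algebras of finite type, *Electron. J. Combin.* 14 (2007), R3.

[S2] A. I. Seven, Cluster algebras and semipositive symmetrizable matrices, arXiv:0804.1456.

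[S3] A. I. Seven, Quivers of finite mutation type and skew-symmetric matrices, arXiv:0905.3613.

[S4] A. I. Seven, Cluster algebras and symmetric matrices, *Proc. Amer. Math. Soc.* 143 (2015).
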